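\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\newcommand{\mA}{\mathbb{A}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\As}{\mathrm{As}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fy}{\mathfrak{y}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
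\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}

\title[Whittaker periods for unitary groups]{A short proof of the Lapid--Mao formula for Whittaker periods on unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 11F67, 11F70; Secondary: 22E50}

\begin{document}
\begin{abstract}
Morimoto proved the Ichino--Ikeda type formula of Lapid and Mao for all generic cuspidal representations of quasi-split unitary groups. We give a short proof. The local constants left undetermined by automorphic descent are found by one asymptotic computation, which applies at every place, in even and odd degree, and without temperedness.
\end{abstract}
\maketitle

\section{Introduction}
The square of an automorphic period is often a special value of an $L$-function multiplied by local terms. Ichino and Ikeda \cite{II} made this precise for the Gross--Prasad periods, and Lapid and Mao \cite{LM15} proposed a counterpart for Whittaker periods. For quasi-split unitary groups their formula is a theorem of Morimoto \cite{Mo24}. The purpose of this paper is to give a simpler proof of that theorem.

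We first state the formula. Let $E/F$ be a quadratic extension of number fields, $\chi_E$ its quadratic character, and $\mA$ the adele ring of $F$. Let $G=\mathrm U(n)$ be the quasi-split unitary group, $N$ a maximal unipotent subgroup, and $\psi_N$ a non-degenerate character of $N(F)\backslash N(\mA)$. Adelic groups carry Tamagawa measures. For cusp forms on $G$ put
\[
W_{\psi_N}(\varphi)=\int_{N(F)\backslash N(\mA)}\varphi(u)\psi_N(u)^{-1}du,\qquad
(\varphi,\varphi')=\int_{G(F)\backslash G(\mA)}\varphi(g)\overline{\varphi'(g)}\,dg .
\]
Let $\pi$ be an irreducible cuspidal automorphic representation on which $W_{\psi_N}\neq0$. By \cite{KK,GRS}, its base change is an isobaric sum $\Pi=\Pi_1\boxplus\dots\boxplus\Pi_k$ of distinct cuspidal representations, and each $L(s,\Pi_i,\As^{(-1)^{n-1}})$ has a pole at $s=1$. Factor the inner product and the measure on $N(\mA)$, and set
\[
I_v^\natural(\varphi_v)=\frac{L(1,\Pi_v,\As^{(-1)^n})}{\prod_{j=1}^nL(j,\chi_{E,v}^j)}
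\int_{N(F_v)}^{st}\frac{(\pi_v(u)\varphi_v,\varphi_v)_v}{(\varphi_v,\varphi_v)_v}\,\psi_N(u)^{-1}du .
\]
The regularized integral is recalled in Section~\ref{ss:period}. Almost all of these factors equal $1$ \cite[Proposition~2.14]{LM15}.

\begin{theorem}\label{thm:global}
For every $n$, every $\pi$ as above and every non-zero $\varphi=\otimes\varphi_v$ in $\pi$,
\begin{equation}\label{eq:LM}
\frac{|W_{\psi_N}(\varphi)|^2}{(\varphi,\varphi)}
=2^{-k}\,\frac{\prod_{j=1}^nL(j,\chi_E^j)}{L(1,\Pi,\As^{(-1)^n})}\prod_vI_v^\natural(\varphi_v).
\end{equation}
\end{theorem}

For even $n$ let $\Upsilon$ be a Hecke character of $E$ extending $\chi_E$, and for odd $n$ let $\Upsilon=1$. Then $\pi$ is the descent of $\tau=\Pi\otimes\Upsilon$ in the sense of Ginzburg, Rallis and Soudry \cite{GRS}. Using this, Lapid and Mao \cite{LM16} obtained \eqref{eq:LM} up to a product of local constants $c_{\pi_v}$, whose definition is recalled in \eqref{eq:c}. We determine each of them.

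\begin{theorem}\label{thm:local}
At every place $v$ we have $c_{\pi_v}=\omega_{\tau_v}(\eta)$, where $\omega_{\tau_v}$ is the central character of $\tau_v$ and $\eta\in E_v^\times$ satisfies $\bar\eta=-\eta$.
\end{theorem}

\begin{Remark}
These two statements contain Theorems~1.1 and~1.2 of \cite{Mo24}. The representation whose central character occurs there is taken to be $\mathrm{GL}_n(F_v)$-distinguished, so it is our $\tau_v$. At complex places Theorem~\ref{thm:local} gives each constant separately.
\end{Remark}

The proof in \cite{Mo24} has several stages. For even $n$ and finite $v$, the local identity is obtained from functional equations and model transitions (\cite{Mo22} and \cite[Appendix~A]{Mo24}), following \cite{LM17b}. The archimedean identity is then deduced by globalization, analytic continuation and theta correspondence from the Bessel period formula, which Beuzart-Plessis and Chaudouard \cite{BPC} proved with the relative trace formula. A second theta correspondence gives the case of odd $n$. We use none of these steps. Our global input is the descent itself, as stated in Proposition~\ref{prop:descent}.

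The idea is as follows. The descent attaches a Whittaker function $A(W)$ on $G$ to a section $W$ of a Siegel induced representation of $\mathrm U(2n)$. The constant $c_{\pi_v}$ compares the Bessel distribution of $\pi_v$, applied to $A(W)$, with the value $A(\cM W)(1)$, where $\cM$ is the intertwining operator. Because $\pi$ has a central character, we may evaluate $A(\cM W)$ at $-1$ instead. In the coordinates of the doubling method, $-1\in G$ is exactly the Weyl element that defines $\cM$. Both quantities can therefore be computed from a section concentrated near the identity. As the section concentrates, they become two integrals of one Schwartz function on a Heisenberg group, and these integrals are equal.

Several ingredients come from earlier work. The global argument of Section~\ref{s:proof} is that of \cite{LM16,LM17a}, applied to compactly supported data. At finite places our test vectors are Howe vectors (cf.\ \cite{MW,Ba}). The closest precedent is the recent paper of Lapid, Mao and Morimoto \cite{LMM} on symplectic and even orthogonal groups. They compute the analogous constants at finite places with Howe vectors and root exchange, treating residue characteristic two separately. At archimedean places they use the Plancherel density and assume temperedness. Here a single test-vector computation serves at all places. Its archimedean form relies on localized vectors in the spirit of Nelson and Venkatesh \cite{NV,Ne}. The doubling embedding is due to Piatetski-Shapiro and Rallis \cite{PSR}.

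Section~2 fixes notation and contains the linear algebra. Section~3 recalls the local objects and states a limit formula, Theorem~\ref{thm:limit}. Section~4 discusses localized families, and Section~5 proves the limit formula. Section~6 deduces Theorems~\ref{thm:global} and~\ref{thm:local}.

\section{Notation}
Everything in this section is defined over $F$ and makes sense over each $F_v$, split or not. German letters denote Lie algebras over $F$. We fix a non-trivial character $\psi$ of $F\backslash\mA$.

\subsection{Unitary groups}
Put $r=\lfloor n/2\rfloor$ and $p=n-r$. Give $E^n$ the form $\langle e_i,e_j\rangle=(-1)^i\delta_{i+j,n+1}$, which is hermitian for odd $n$ and skew-hermitian for even $n$. Let $G$ be its isometry group, $N$ the upper unitriangular subgroup and $\bar B$ the lower triangular subgroup. Let $\cX_j$ be the span of $e_1,\dots,e_j$, so that $\cX_r^\perp=\cX_p$. The map $f\colon e_j\mapsto e_{j+1}$, $e_n\mapsto0$, lies in $\fg$.

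Let $H$ be the isometry group of $E^n\oplus E^n$, with the form negated on the second summand. We embed $G$ in $H$ by $g\mapsto(1,g)$, and put
\[
z=(1,-1)\in G,\qquad \ff=(f,f),\qquad \mu(X)=\tr(\ff X),\qquad \sigma(X,Y)=\mu([X,Y]).
\]
The forms $\mu$ and $\sigma$ on $\fh$ take values in $F$ and are invariant under $z$. The radical of $\sigma$ is the centralizer $\fh^\ff$, of dimension $4n$. The centralizer $\fg^f$ lies in $\bar\fb$ and has dimension $n$, and $\sigma$ pairs $\fn$ perfectly with $\bar\fb/\fg^f$.

If $S\subset H$ is unipotent and $\sigma$ vanishes on its Lie algebra, then $\psi_S(\exp X)=\psi(\mu(X))$ is a character of $S$. We may assume that $\psi_N$ is of this form. Indeed, the rational points of the adjoint torus permute the non-degenerate characters transitively, and their action preserves \eqref{eq:LM}.

Put $l_j=(e_j,e_j)$, let $L_j$ be the span of $l_1,\dots,l_j$, and let $L=L_n$. Let $P=MU$ be the stabilizer of $L$, where $M$ also stabilizes $zL$. The basis $(l_j)$ identifies $M$ with $\mathrm{GL}_n(E)$. Let $N_M$ and $\bar B_M$ be its upper unitriangular and lower triangular subgroups. Put $N_0=N_MU$ and $\bar U=zUz$, and let $B_0\supset N_0$ be the Borel subgroup. Note that $z$ normalizes $N_M$.

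For $X\in\fg$ let $\bar u(X)$ be the map which kills $zL$ and sends $(e,e)$ to $(Xe,-Xe)$. Then $\bar u\colon\fg\to\bar\fu$ is a linear isomorphism, and direct computation gives
\begin{equation}\label{eq:ubar}
X\equiv-\tfrac12\bar u(X)\pmod{\mathfrak p},\qquad
\sigma\bigl(\bar u(X),z\bar u(Y)z\bigr)=\sigma(X,Y)\qquad(X,Y\in\fg).
\end{equation}
In particular $\fh=\mathfrak p\oplus\fg$.

\subsection{Unipotent subgroups and the Weil representation}
Write $\cX_j^+=\cX_j\oplus0$. Let $V$ be the unipotent radical of the stabilizer in $H$ of $\cX_1^+\subset\dots\subset\cX_r^+$. In block form, $\fv$ consists of the $X\in\fh$ with $X_{11}$ strictly upper triangular, $X_{22}=0$ and $\operatorname{im}X_{12}\subset\cX_r$. Hence $G$ normalizes $V$, and $\sigma(\fg,\fv)=0$. Put
\[
V_-=\{u\in V:(u-1)L_p\subset\cX_{p-1}^+\}.
\]
For odd $n$ this is $V$. In both cases $\dim V_-=3n(n-1)/2$ and $\sigma$ vanishes on $\fv_-$. An element of $V\cap P$ fixes $L_p$ pointwise and is unitriangular on $L/L_p$, so $V\cap P\subset V_-\cap N_0$.

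Let $L'$ be spanned by $\cX_r^+$, the $(0,e_j)$ with $j>p$, and also $(e_p,-e_p)$ if $n$ is odd. It is a $V$-stable isotropic complement of $L$. An element $Y\in\fh$ with $YL'=0$ is determined by the matrix $y_{ij}=\langle Yl_i,l_j\rangle$, which is hermitian or skew-hermitian. Put
\[
\fy'=\{Y\in\fh:YL'=0,\ YL_p\subset\cX_r^+\}\subset\fv,\qquad \fy=\fy'\cap\fv_- .
\]
Thus $\fy$ is defined by $y_{ij}=0$ for $i\le p$, $j\le r+1$. Writing $u^{-1}L$ as the graph of a map $L\to L'$, we obtain unique factorizations
\[
V=(V\cap P)\exp\fy',\qquad V_-=(V\cap P)\exp\fy .
\]
We have $\fy'=\fy\oplus\fy_+$. Here $\fy_+=0$ for odd $n$. For even $n$, the elements of $\fy_+$ are those whose only non-zero entries are $y_{i,r+1}$ and $y_{r+1,i}$ with $i\le r$. Their diagonal blocks vanish, so $\mu(\fy_+)=0$ and $z$ acts on $\fy_+$ by $-1$.

Over a local field, or over $\mA$, let $\Omega$ be the representation of $V$ induced from $\psi_{V_-}^{-1}$, realized on the Schwartz space $\cS(\fy_+)$. We extend it to $VG$, trivially for odd $n$, and by the Weil representation attached to $\Upsilon^{-1}$ for even $n$. The diagonal torus of $G$ acts by linear changes of variable multiplied by scalars, and
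\begin{equation}\label{eq:eps}
\Omega(z)\Phi(Y)=\varepsilon\,\Phi(-Y),\qquad \varepsilon=\Upsilon(-1)^r .
\end{equation}

\subsection{Three Lagrangian subspaces}
Let $\Lambda_1,\Lambda_2,\Lambda_3$ be the images of $\fn_0$, $z\fn_0z$ and $\fv_-+\fn$ in the symplectic space $\fh/\fh^\ff$. Conjugation by $z$ exchanges $\Lambda_1$ and $\Lambda_2$ and preserves $\Lambda_3$.

\begin{lemma}\label{lem:linear}
\begin{enumerate}
\item If $u\in V_-$ and $\Ad(u)\ff\in\ff+\fb_0$, then $u\in P$. If $Y\in\fv_-$ and $[Y,\ff]\in\fb_0$, then $Y\in\mathfrak p$.
\item The $\Lambda_i$ are Lagrangian, and $\fy$ maps isomorphically onto $\Lambda_3/(\Lambda_1\cap\Lambda_3)$.
\item The map $\fy\oplus\bar\fb\to\fh/(\fn_0+\fm^\ff)$ is injective.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For $j\le p$ write $u^{-1}l_j=l_j+(y_j,0)$ with $y_j\in\cX_{p-1}$. For $j<p$ the vector
\[
\ff u^{-1}l_j-u^{-1}l_{j+1}=(fy_j-y_{j+1},0)
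\]
lies in $u^{-1}L_j$. This space projects injectively to the second summand, so $y_{j+1}=fy_j$. Thus both $y_1$ and $f^{p-1}y_1$ lie in $\cX_{p-1}$, which forces $y_1=0$. Now $u^{-1}L$ is $\ff$-stable and contains $l_1$, so it equals $L$. For the second assertion write $Yl_j=(y_j,0)$. The same argument gives $Yl_1=0$, and $Yl_{j+1}\equiv\ff Yl_j\pmod L$ then gives $YL\subset L$.

(2) The three spaces are isotropic, so we must show that they have dimension $2n(n-1)$. For $\Lambda_1$ and $\Lambda_2$ this holds because $\fn_0\cap\fh^\ff=\fu^\ff$ has dimension $n$. The space $\fv_-+\fn$ has dimension $2n(n-1)$. If one of its elements $X$ commutes with $\ff$, then $X_{11}$, $X_{21}$ and $X_{22}$ commute with $f$ and kill the cyclic vector $e_1$. They vanish, and hence $X=0$.

For $X\in\fn$ we have $(X,X)\in\fn_0$ and $(X,0)\in\fv_-$. Hence $\fv_-+\fn\subset\fy+\fn_0$, and the map from $\fy$ is onto. It is injective by (1).

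(3) Suppose $Y+Z\in\fn_0+\fm^\ff$ with $Y\in\fy$ and $Z\in\bar\fb$. Pairing with the elements $(X,X)\in\fn_0\cap(\fv_-+\fn)$ gives $\sigma(Z,\fn)=0$, so $Z\in\fg^f$. Then $Y=0$ by (1), and $Z\in\fg\cap\mathfrak p=0$.
\end{proof}

\section{Local Whittaker periods and explicit local descent}
In Sections~3--5 we fix a place and omit it from the notation. Algebraic groups are identified with their groups of points. Archimedean representations are smooth Fr\'echet representations of moderate growth. Haar measures come from $F$-rational volume forms on the Lie algebras, with $\fg=\fn\oplus\bar\fb$ compatible with measures.

For $t\in F^\times$ let $a_t\in H$ act on both summands by $e_j\mapsto t^{n+1-2j}e_j$, and write $h^t=a_tha_t^{-1}$. The element $a_t$ commutes with $z$ and normalizes all the subgroups of Section~2, as well as $\fy$ and $\fy_+$. Moreover $\mu\circ\Ad(a_t)=t^2\mu$, and $\Ad(a_t)$ is bounded on $\bar\fb$ and $\bar\fb_M$ for $|t|\ge1$.

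\subsection{Local Whittaker periods}\label{ss:period}
Let $\pi$ be an irreducible $\psi_N$-generic representation of $G$. We recall from \cite[\S2]{LM15} the non-zero bilinear form
\[
I(x,x^\vee)=\int_N^{st}\langle\pi(u)x,x^\vee\rangle\psi_N(u)^{-1}du\qquad(x\in\pi,\ x^\vee\in\pi^\vee).
\]
For non-archimedean $F$ it is the integral over any sufficiently large compact open subgroup. For archimedean $F$, one realizes $\pi$ as a subquotient of a representation induced from an essentially square-integrable representation of a Levi subgroup. One applies the Jacquet integral to both vectors, and then takes the corresponding convergent integral on the Levi subgroup. The next lemma gives a more direct description.

\begin{lemma}\label{lem:cutoff}
Let $F$ be archimedean, and let $\theta\in C_c^\infty(N)$ equal $1$ near the identity. For real $R\ge1$ put
\[
I_R(x,x^\vee)=\int_N\theta(a_R^{-1}ua_R)\langle\pi(u)x,x^\vee\rangle\psi_N(u)^{-1}du .
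\]
There are continuous seminorms with $|I(x,x^\vee)-I_R(x,x^\vee)|\le R^{-1}\nu(x)\nu^\vee(x^\vee)$.
\end{lemma}
\begin{proof}
At first let $\pi$ be any admissible representation of finite length. We claim that for $\theta_1\in C_c^\infty(N\smallsetminus\{1\})$ and every $j$ there are seminorms such that
\begin{equation}\label{eq:nonstat}
\Bigl|\int_N\theta_1(u)\langle\pi(u^R)x,x^\vee\rangle\psi_N(u^R)^{-1}du\Bigr|\le R^{-j}\nu_j(x)\nu_j^\vee(x^\vee).
\end{equation}
For $Z\in\bar\fb$ write $\Ad(u^{-1})Z=Z'(u)+Z''(u)\in\fn\oplus\bar\fb$. Let $\partial_Z$ be the vector field on $N$ which at $u$ differentiates on the right along $Z'(u)$. It sends $\langle\pi(u^R)x,x^\vee\rangle$ to
\[
-\langle\pi(u^R)x,\pi^\vee(\Ad(a_R)Z)x^\vee\rangle-\langle\pi(u^R)\pi(\Ad(a_R)Z''(u))x,x^\vee\rangle .
\]
Since $\Ad(a_R)$ is bounded on $\bar\fb$, every iterated derivative of this kind is $O(R^A)$ on compact sets. The exponent $A$ does not depend on the order, and the implied constant is a product of seminorms of $x$ and $x^\vee$. On the other hand, $\psi_N(u^R)=\psi(R^2\mu(\log u))$ and
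\[
\partial_Z\,\mu(\log u)=\mu(Z'(u))=\tr\bigl((\Ad(u)f-f)Z\bigr).
\]
For $u\ne1$ the matrix $\Ad(u)f-f$ is upper triangular and non-zero, so the phase is non-stationary along some $\partial_Z$. A partition of unity and repeated integration by parts prove \eqref{eq:nonstat}.

Up to a fixed power of $R$, the derivative $dI_R/dR$ has the form \eqref{eq:nonstat}. Hence $I_R$ converges, at the stated rate, to a continuous form $I_\infty$. Applying \eqref{eq:nonstat} to the left and right derivatives of $\theta$ shows that $I_\infty$ is a Whittaker functional in each variable.

Now apply this to the induced representation in the definition of $I$. Its Whittaker functionals are the multiples of the Jacquet functional \cite[Chapter~15]{Wa}. So it suffices to compare $I$ and $I_\infty$ on sections compactly supported in the open cell. For these the matrix coefficient is integrable on $N$. Its Fourier integral is $I_\infty$ by dominated convergence, and is $I$ by Fubini's theorem.
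\end{proof}

Write $I(x,x^\vee)=\lambda(x)\lambda^\vee(x^\vee)$ with Whittaker functionals $\lambda$ and $\lambda^\vee$. For a function $w\in C_c^\infty(N\backslash G,\psi_N)$ define $\xi(w)\in\pi$ and the Bessel distribution $\cB$ by
\begin{equation}\label{eq:bessel}
\langle\xi(w),x^\vee\rangle=\int_{N\backslash G}w(g)\lambda^\vee(\pi^\vee(g)x^\vee)\,dg,\qquad \cB(w)=\lambda(\xi(w)).
\end{equation}
The vector $\xi(w)$ is obtained by smoothing $\lambda^\vee$ with a test function on $G$. The map $\xi$ is $G$-equivariant, and for archimedean $F$ it is continuous in the Schwartz topology.

\subsection{Explicit local descent}
Let $\tau$ be an irreducible unitary generic conjugate self-dual representation of $M$, with $\psi_{N_M}$-Whittaker functional $\lambda_\tau$. Let $\mathcal I(\tau)$ be the normalized induction of $\tau|\det|_E^{1/2}$ from $P$ to $H$. Composing with $\lambda_\tau$, we regard its elements as left $(N_0,\psi_{N_0})$-equivariant functions $W$ on $H$. We write $W_s$ for the standard section induced from $\tau|\det|_E^s$ with $W_{1/2}=W$.

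Give $\bar\fu$ the measure $|2|^n\bar u_*(dX)$, where $dX$ is the measure on $\fg$. The intertwining operator is
\begin{equation}\label{eq:M}
\cM W(h)=\int_{\bar U}W_s(uzh)\,du\,\Big|_{s=1/2}.
\end{equation}
It is holomorphic at $s=\frac12$ by \cite[Proposition~2.1]{LM16}, and $\cM W$ is again left $(N_0,\psi_{N_0})$-equivariant. For $\Phi\in\cS(\fy_+)$ and $g\in G$ put
\begin{equation}\label{eq:A}
\begin{aligned}
A(W,\Phi)(g)&=\int_{(V\cap P)\backslash V}W(ug)\,\Omega(ug)\Phi(0)\,du\\
&=\int_\fy\int_{\fy_+}W(\exp(Y+Y')g)\,\psi(-\mu(Y))\,\Omega(g)\Phi(Y')\,dY'\,dY,
\end{aligned}
\end{equation}
and likewise with $W_s$ or $\cM W$ in place of $W$. The integral converges absolutely and is continuous in $(W,\Phi)$; see Remark~\ref{rem:conv}. It defines a $G$-equivariant map to the left $(N,\psi_N)$-equivariant functions on $G$. We call $(W,\Phi)$ \emph{admissible} if all the functions $A(W_s,\Phi)$ are supported in one compact subset of $N\backslash G$.

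\begin{Remark}\label{rem:norm}
For even $n$ and $\omega_\tau|_{F^\times}=1$, these are the operators of \cite{LM16,Mo22,Mo24} in another basis. In those papers \eqref{eq:A} is written with a Weyl element $\gamma$, and $\Phi$ is evaluated at a non-zero vector. Replacing $\gamma$ by $\gamma\varepsilon_1$, with $\varepsilon_1\in V$ as in \cite[\S2.1]{Mo22}, moves that vector to $0$. After a signed permutation of the coordinates, $(\gamma\varepsilon_1)^{-1}$ sends the first $n$ basis vectors to $l_1,\dots,l_n$.

Their intertwining operator uses a Weyl element $w$ with $\langle wl_i,l_j\rangle=\pm\langle e_i,e_j\rangle$, and the measure on $U$ matched with that of $G$ through this form. We have $\langle zl_i,l_j\rangle=2\langle e_i,e_j\rangle$. So passing from $z$ to $w$ multiplies the integrand by $|2|^{n(n+1)}$ and the measure $\bar u_*(dX)$ by $|2|^{-n^2}$. This accounts for our factor $|2|^n$.
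\end{Remark}

Both main theorems will follow from the next result, in which $\pi$ and $\tau$ need not be related.

\begin{theorem}\label{thm:limit}
There is a family of admissible pairs $(W_t,\Phi_t)$ such that, as $|t|\to\infty$, the number $\cB(A(W_t,\Phi_t))$ is eventually non-zero and
\[
\frac{A(\cM W_t,\Phi_t)(z)}{\cB(A(W_t,\Phi_t))}\longrightarrow\varepsilon .
\]
\end{theorem}

\section{Localized families}
If $F$ is archimedean, $t$ runs over large positive real numbers and $T=t$. Otherwise $t$ runs over large negative powers of a uniformizer and $T=|t|$. We fix norms on all Lie algebras, and $\|h\|$ denotes the larger of the matrix norms of $h$ and $h^{-1}$. A quantity has \emph{polynomial size} if it is $O(T^C)$ for some $C$. It is \emph{negligible} if it is $O(T^{-j})$ for all $j$. For functions on a vector space, $\Psi_t\approx\Psi$ means that there is $C$ such that
\[
\sup_{\|X\|\le T^\delta}|\Psi_t(X)-\Psi(X)|\ll T^{C\delta-1}\qquad\text{for all small }\delta>0.
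\]
For $X\in\fh$ and a representation $\rho$ of a subgroup normalized by the $a_t$, put
\[
X_t=t^{-1}\Ad(a_t)X,\qquad \rho_t(X)=\psi(-t\mu(X))\,\rho(\exp X_t).
\]
Thus $\exp X_t=\exp(X/t)^t$ and $\mu(X_t)=t\mu(X)$.

\subsection{Definition and construction}
\begin{Definition}
A family of vectors $x_t$ in $\rho$ is \emph{localized} if the following holds.
\begin{itemize}
\item For non-archimedean $F$: there is a lattice in the Lie algebra such that $\rho_t(X)x_t=x_t$ for all $X$ in it and all large $T$.
\item For archimedean $F$: put $D_X=\frac d{ds}\rho_t(sX)|_{s=0}$. For each continuous seminorm $\nu$ there is $A$ such that $\nu(Dx_t)\ll_DT^A$ for every monomial $D$ in the $D_X$.
\end{itemize}
\end{Definition}
The exponent $A$ must not depend on $D$. We use the same definition with $-\mu$ in place of $\mu$, and for $G\times G$ with the form $(\mu,-\mu)$.

\begin{lemma}\label{lem:induce}
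Let $(Q',Q,\mathfrak c)$ be $(G,\bar B,\fn)$, $(M,\bar B_M,\fn_M)$ or $(H,P,\fg)$. Let $x_t$ be localized in a representation $\rho$ of $Q$, and let $\beta\in C_c^\infty(\mathfrak c)$. Define $s_t$ in the unnormalized induction $\Ind_Q^{Q'}\rho$ by
\[
s_t(q\exp X_t)=\beta(X)\psi(t\mu(X))\rho(q)x_t\qquad(q\in Q,\ X\in\operatorname{supp}\beta),
\]
and by zero elsewhere. Then $s_t$ is localized.
\end{lemma}
\begin{proof}
For bounded $X\in\mathfrak c$ and $Z\in\mathfrak q'$ write
\[
\exp(X/t)\exp(Z/t)=\exp(Y/t)\exp(X'/t),\qquad Y\in\mathfrak q,\ X'\in\mathfrak c .
\]
The quantities $Y$, $X'$ and $R=t(Y+X'-X-Z)$ are analytic in $(X,Z,1/t)$, including at $1/t=0$. At $Z=0$ they equal $0$, $X$ and $0$. We have
\[
\psi(-t\mu(Z))\,s_t(\exp X_t\exp Z_t)=\psi(t\mu(X))\,\psi(\mu(R))\,\beta(X')\,\rho_t(Y)x_t .
\]
In the non-archimedean case this equals $s_t(\exp X_t)$ for $Z$ in a small lattice.

In the archimedean case, differentiate at $Z=0$ and iterate. This shows that $Ds_t$ has the same form as $s_t$, with $\beta x_t$ replaced by a finite sum $\sum\beta_{i,t}D_ix_t$ in which the $\beta_{i,t}$ are bounded in $C_c^\infty(\mathfrak c)$. A given seminorm of such a section is at most a fixed power of $T$ times fixed seminorms of the $\beta_{i,t}$ and the $D_ix_t$.
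\end{proof}

\begin{lemma}[Howe vectors]\label{lem:howe}
Let $\rho$ be a representation of $G$ with a $\psi_N$-Whittaker functional $\ell$, and let $\ell(x)=1$. For $\alpha\in C_c^\infty(\fn)$ the family $x_t=\int_\fn\alpha(X)\rho_t(X)x\,dX$ is localized, and on $\bar\fb\times\fn$
\[
\ell(\rho_t(Z)\rho_t(X)x_t)\approx\psi(\sigma(Z,X))\,\hat\alpha(Z),\qquad
\hat\alpha(Z)=\int_\fn\alpha(X)\psi(\sigma(Z,X))\,dX .
\]
The function $\hat\alpha$ is a Schwartz function on $\bar\fb/\fg^f$. The same holds for $M$ in place of $G$.
\end{lemma}
\begin{proof}
A constant family is localized for $\bar B$, because $\mu(Z)=0$ and $Z_t=O(\|Z\|/T)$ for $Z\in\bar\fb$. Apply Lemma~\ref{lem:induce} to $x\in\rho\otimes\delta_{\bar B}$ and $\beta(X)=\alpha(-X)$. The continuous equivariant map $s\mapsto\int_{\bar B\backslash G}\rho(g)^{-1}s(g)\,dg$ sends $s_t$ to a power of $T$ times $x_t$. So $x_t$ is localized.

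For $Z\in\bar\fb$ and $X\in\fn$ of size $O(T^\delta)$, write $\exp Z_t\exp X_t=\exp X'_t\exp Z'_t$ with $X'\in\fn$ and $Z'\in\bar\fb$. The Campbell--Hausdorff formula gives
\[
X'+Z'=X+Z+t^{-1}[Z,X]+O(T^{3\delta-2}).
\]
Hence $\ell\circ\rho_t(Z)\rho_t(X)=\psi(\sigma(Z,X)+O(T^{3\delta-1}))\,\ell\circ\rho_t(Z')$. Apply this twice and use $\ell(\rho_t(Z')x)=1+O(T^{\delta-1})$.
\end{proof}

\subsection{Concentration}
Let $S$ be either $N_0\subset H$, with the character $\psi_{N_0}$, or the diagonal subgroup of $G\times G$, with the trivial character. In the second case $\mu$ stands for $(\mu,-\mu)$. For $h$ in the ambient group, let $d_S(h)$ be the norm of the linear form
\[
X\longmapsto\mu(\Ad(h)X)-\mu(X)\qquad\text{on }\Ad(h^{-1})\mathfrak s .
\]

\begin{lemma}\label{lem:conc}
Let $x_t$ be localized in a representation $\rho$ of the ambient group. Let $\ell$ be a continuous functional which transforms under $S$ by its character. If $F$ is non-archimedean, then $\ell(\rho(h^t)x_t)=0$ as soon as $Td_S(h)$ exceeds a constant. If $F$ is archimedean, there is $A$ such that for all $j$
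\[
\ell(\rho(h^t)x_t)\ll_j(T\|h\|)^A\,(Td_S(h))^{-j}.
\]
\end{lemma}
\begin{proof}
For $X\in\Ad(h^{-1})\mathfrak s$ and any vector $x$,
\[
\ell(\rho(h^t)\rho_t(X)x)=\psi\bigl(t(\mu(\Ad(h)X)-\mu(X))\bigr)\,\ell(\rho(h^t)x).
\]
The first assertion follows by letting $X$ run over the lattice. For the second, differentiate. A suitable unit vector $X$ gives
\begin{equation}\label{eq:gain}
|\ell(\rho(h^t)x)|\le(cTd_S(h))^{-j}\,|\ell(\rho(h^t)D_X^jx)|
\end{equation}
with a fixed $c>0$. Now use moderate growth and the definition of a localized family.
\end{proof}

By duality for the trace form, $d_{N_0}(h)$ is comparable to
\[
d(h)=\inf\{\|\zeta\|:\zeta\in\fh,\ \Ad(h)(\ff+\zeta)\in\ff+\fb_0\}.
\]
This function is left $N_0$-invariant, and $d(h)\ll d(h\kappa)+\|\kappa-1\|$ for $\kappa$ near $1$. For the diagonal subgroup, $d_S(u,1)$ is comparable to
\[
d'(u)=\inf\{\|\zeta\|+\|\zeta'\|:\zeta,\zeta'\in\fg,\ \Ad(u)(f+\zeta)=f+\zeta'\}.
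\]
Let $N_r$ be the upper unitriangular subgroup of $\mathrm{GL}_r(E)$.

\begin{lemma}\label{lem:d}
\begin{enumerate}
\item For $u\in N$ we have $d'(u)\gg\min(1,\|u-1\|)$.
\item Let $m\in\mathrm{GL}_r(E)$ and $h=\diag(m,1_p)\in M$. If $d(h)$ is small, then $m\in N_r\cdot(1+O(d(h)))$.
\item There is $c\in(0,1]$ such that $d(\exp Y)\gg\min(\|Y\|,\|Y\|^c)$ for $Y\in\fy$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Since $ue_1=e_1$, we have $u(f+\zeta)^je_1=(f+\zeta')^je_1$. For small $\zeta$ and $\zeta'$, this says that $u$ carries a basis within $O(\|\zeta\|)$ of the standard basis to one within $O(\|\zeta'\|)$ of it.

(2) Projecting to $\fm$, we may assume that $\zeta\in\fm$ and that $h(f+\zeta)h^{-1}-f$ is upper triangular. Let $C$ be the matrix whose $i$-th row is $e_n^*(f+\zeta)^{n-i}$. Then $C=1+O(\|\zeta\|)$. Since $e_n^*h=e_n^*$, we also have $C\in N_Mh$. Take the upper left block.

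(3) For bounded $Y$, the number $d(\exp Y)$ is comparable to the norm of $\Ad(\exp Y)\ff-\ff$ in $\fh/\fb_0$. By Lemma~\ref{lem:linear}(1), this map vanishes only at $Y=0$ and has injective differential there. This proves the bound on compact sets.

For large $Y$ we compare minors (cf.\ the convergence proof in \cite[\S4]{LM17a}). Write $\exp Y\in N_0\diag(m_1,\dots,m_n)K$ with $K$ a fixed compact set, and put $\varrho=\max(1,|m_j/m_{j+1}|_E)$, the maximum being taken over $j<n$. The subdiagonal entries of $\Ad(\diag(m_j))^{-1}\ff$ are the $m_j/m_{j+1}$, so $\varrho^{1/2}\ll1+d(\exp Y)$.

For each of the two $F$-algebra maps $E\to\bar F$, take the largest absolute value of a minor of $(y_{ij})$ with rows in $[1,j]$, counting the empty minor as $1$. Let $b_j$ be the logarithm of the product of these two numbers. These minors are, up to sign, the coordinates of $\exp(-Y)(l_1\wedge\dots\wedge l_j)$. Hence $b_j=-\log|m_1\cdots m_j|_E+O(1)$. The second differences of $(b_j)$ are thus at most $\log\varrho+O(1)$, and so
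\[
b_j\ge\tfrac jn\,b_n-O(1+\log\varrho).
\]
A non-zero minor with rows $I\subset[1,p]$ has columns $J\subset[r+2,n]$. One with rows $I'\subset[1,r+1]$ has columns $J'\subset[p+1,n]$. The submatrix with rows $I\sqcup J'$ and columns $J\sqcup I'$ has a zero block in position $(I,I')$. Up to sign, its determinant is the first minor times the conjugate of the second. Therefore
\[
b_n\ge b_p+b_{r+1}\ge\tfrac{n+1}n\,b_n-O(1+\log\varrho).
\]
It follows that $\log\|Y\|\le b_n+O(1)\ll1+\log\varrho$, as required.
\end{proof}

\begin{Remark}\label{rem:conv}
The proof of Lemma~\ref{lem:conc} also applies with $t=1$ to a single vector. Together with Lemma~\ref{lem:d}(3), it shows that $Y\mapsto W(\exp Y)$ is rapidly decreasing on $\fy$, with bounds that are continuous seminorms of $W$. In the non-archimedean case it has compact support. This gives the convergence and continuity of \eqref{eq:A}.
\end{Remark}

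\section{Proof of Theorem~\ref{thm:limit}}
Throughout this section $\delta>0$ is sufficiently small. For an $a_t$-stable subspace $\mathfrak a$ of $\fh$, let $J(\mathfrak a)$ be the Jacobian of $X\mapsto X_t$ on $\mathfrak a$. It is a power of $T$, and
\[
J(\fn)J(\bar\fb)=J(\fg)=J(\bar\fu).
\]
For a function $\Psi$ on $\fh$ we use the Heisenberg group notation
\[
\Psi(X_1\circ\dots\circ X_j)=\psi\Bigl(\tfrac12\sum_{a<b}\sigma(X_a,X_b)\Bigr)\Psi(X_1+\dots+X_j).
\]
For an isotropic subspace $\mathfrak a$, let $\cS[\mathfrak a]$ be the space of functions which satisfy $\Psi(Y\circ X)=\Psi(X)$ for $Y\in\mathfrak a$ and are Schwartz on a complement of $\mathfrak a$. We give $\fg/\fg^f$ the self-dual measure for $\psi\circ\sigma$. This determines a measure on $\fg^f$.

\subsection{Test data}
The Kirillov model of $\tau$ contains all smooth functions of compact support modulo $N_M$ \cite{GK,Ja,Ke}. So we can choose $x\in\tau$ with $\lambda_\tau(x)=1$ whose Whittaker function has compact support modulo $N_M$ on the mirabolic subgroup.

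Take $\alpha\in C_c^\infty(\fn_M)$, $\beta\in C_c^\infty(\fg)$ and $\Phi\in C_c^\infty(\fy_+)$. Let $x_t$ be the Howe vector in $\tau|\det|_E^{1/2}\delta_P^{1/2}$ attached to $x$ and $\alpha$. It is localized for $P$, since $U$ acts trivially and $\mu(\fu)=0$. Let $W_t\in\mathcal I(\tau)$ be the localized family which Lemma~\ref{lem:induce} attaches to $x_t$ and $\beta$.

Define $\Phi_t$ by $\Phi_t(Y_t)=\Phi(Y)$. For even $n$ we have $a_te_r=te_r$, so on $\fy_+$ the map $Y\mapsto Y_t$ is conjugation by the component of $a_t$ in $G$. Hence
\begin{equation}\label{eq:Phi}
\Omega(g^t)\Phi_t(Y_t)=\Omega(g)\Phi(Y)\qquad(g\in G).
\end{equation}

Since $\fh=\fn_0\oplus\bar\fb_M\oplus\fg$, we may define $\Psi\in\cS[\fn_0+\fm^\ff]$ by
\[
\Psi(Y\circ Z\circ X)=\hat\alpha(Z)\beta(X)\qquad(Y\in\fn_0,\ Z\in\bar\fb_M,\ X\in\fg).
\]
For any fixed $j$ we have
\begin{equation}\label{eq:profile}
\psi(-t\mu(X_1+\dots+X_j))\,W_t(\exp X_{1,t}\cdots\exp X_{j,t})\approx\Psi(X_1\circ\dots\circ X_j).
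\end{equation}
To see this, write the product as $\exp Y_t\exp Z_t\exp X_t$ with $Y,Z,X$ as above. Then
\[
Y+Z+X=\sum_aX_a+\frac1{2t}\Bigl(\sum_{a<b}[X_a,X_b]-[Y,Z]-[Y,X]-[Z,X]\Bigr)+O(T^{3\delta-2}),
\]
and \eqref{eq:profile} follows from Lemma~\ref{lem:howe} and the definition of $W_t$. Put
\[
\Psi'(X)=\int_{\fy_+}\Psi(X\circ Y)\Phi(Y)\,dY,\qquad
\Psi_A(Z)=\int_\fy\Psi'(Y\circ Z)\,dY,\qquad
\Gamma=\int_{\fg^f}\Psi_A(Z)\,dZ .
\]
Then $\Psi'\in\cS[\fn_0+\fm^\ff]$. By Lemma~\ref{lem:linear}(3), $\Psi_A$ is a Schwartz function on $\bar\fb$, and $\Gamma$ is a non-zero continuous functional of $\Psi'$. As $\alpha$ and $\beta$ vary, the functions $\Psi$ span a dense subspace. Taking $\Phi$ close to a delta function, we can and do choose $\alpha,\beta,\Phi$ so that $\Gamma\ne0$.

\subsection{The function $A(W_t,\Phi_t)$}
Put $w_t=A(W_t,\Phi_t)$.

\begin{lemma}\label{lem:w}
\begin{enumerate}
\item The pair $(W_t,\Phi_t)$ is admissible, and the support of $w_t$ has polynomial size modulo $N$. The family $\xi(w_t)$ is localized.
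\item The function $w_t$ is uniformly negligible outside $N\cdot\{\exp Z_t:Z\in\bar\fb,\ \|Z\|\le T^\delta\}$.
\item On $\bar\fb$ we have $J(\fy')^{-1}w_t(\exp Z_t)\approx\Psi_A(Z)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $W_t((\exp(Y)g)^t)\ne0$ with $Y\in\fy'$ and $g\in G$. Then $g=g'\kappa$, where $\kappa=\exp(X/t)$ with $X\in\operatorname{supp}\beta$, and $h=\exp(Y)g'$ lies in $P$. For $j\le p$ we have $hl_j\in(e_j,g'e_j)+\cX_r^+$. Since $hl_j\in L$, it follows that $g'e_j\in e_j+\cX_r$. Thus $g'$ stabilizes $\cX_r$ and acts trivially on $\cX_r^\perp/\cX_r$.

Let $m\in\mathrm{GL}_r(E)$ be the restriction of $g'$ to $\cX_r$, and let $\hat m\in G$ be the corresponding block diagonal element. The element $h$ acts on $L_r$ by $m$ and is unitriangular on $L/L_r$. So
\[
g\in N\hat m\kappa,\qquad h\in N_0\diag(m,1_p).
\]
Moreover $\exp(-Y)L=g'L$, so $Y$ is a regular function of $g'$.

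(1) The point $\diag(m,1_p)^t$ lies in the support of the Kirillov function of $x_t$. Modulo $N_M$ that support is compact and of polynomial size, because $x_t$ is an average of translates of $x$ by elements of $N_M$ of polynomial size. This proves the assertions on supports, since $W_{t,s}$ and $W_t$ vanish at the same points.

By \eqref{eq:Phi}, the operator $\Omega(\exp X_t)$ acts on $\Phi_t$ as $\Omega(\exp(X/t))$ acts on $\Phi$. So $W_t\otimes\Phi_t$ is localized for $G$. Now $A$ is equivariant and continuous, and derivatives do not enlarge supports. Hence $w_t$ is localized in the Schwartz space of $(N\backslash G,\psi_N)$, and $\xi(w_t)$ is localized in $\pi$.

(2) By (1) we may assume that $g$, and therefore $Y$, has polynomial size. Apply Lemma~\ref{lem:conc} to the functional $W\mapsto W(1)$. It shows that the integrand of $w_t(g^t)$ is negligible unless $d(h\kappa)\le T^{\delta/2-1}$. In that case Lemma~\ref{lem:d}(2) gives $g\in N\cdot(1+O(T^{\delta/2-1}))$.

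(3) In \eqref{eq:A} replace $Y,Y'$ by $Y_t,Y'_t$. For $\|Z\|\le T^\delta$, the support of $W_t$ forces $\|Y+Y'\|\ll T^\delta$. By \eqref{eq:Phi} and \eqref{eq:profile},
\[
J(\fy')^{-1}w_t(\exp Z_t)\approx\int_\fy\int_{\fy_+}\Psi(Y\circ Y'\circ Z)\Phi(Y')\,dY'\,dY .
\]
Since $\sigma(Y',Z)=0$, the right-hand side is $\Psi_A(Z)$.
\end{proof}

\subsection{The Bessel distribution}
We show that
\begin{equation}\label{eq:den}
\cB(w_t)=J(\fg)J(\fy')\,(\Gamma+o(1)).
\end{equation}
Take $x^\vee\in\pi^\vee$ with $\lambda^\vee(x^\vee)=1$, and $\alpha_0\in C_c^\infty(\fn)$ of integral $1$. Let $x_t^\vee$ be the associated Howe vector for $-\mu$. Then $\lambda^\vee(x_t^\vee)=1$, so $\cB(w_t)=I(\xi(w_t),x_t^\vee)$.

The family $\xi(w_t)\otimes x_t^\vee$ is localized for $G\times G$. By Lemmas~\ref{lem:conc} and~\ref{lem:d}(1), the coefficient $\langle\pi(\exp X_t)\xi(w_t),x_t^\vee\rangle$ is negligible for $X\in\fn$ of polynomial size with $\|X\|\ge T^\delta$. In the non-archimedean case it vanishes for all $\|X\|\ge T^\delta$. In the archimedean case, Lemma~\ref{lem:cutoff} with $R$ a large power of $T$ restricts $X$ to polynomial size. Hence, up to an error $o(J(\fg)J(\fy'))$,
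\[
\cB(w_t)=J(\fn)\int_{X\in\fn,\ \|X\|\le T^\delta}\langle\xi(w_t),\pi_t^\vee(-X)x_t^\vee\rangle\,dX,
\]
where $\pi_t^\vee$ is formed with $-\mu$.

Expand the pairing by \eqref{eq:bessel}. By Lemma~\ref{lem:w}(1) and (2), only the points $g=\exp Z_t$ with $Z\in\bar\fb$ and $\|Z\|\le T^\delta$ contribute. On this set $dg=J(\bar\fb)(1+O(T^{\delta-1}))\,dZ$. Lemmas~\ref{lem:w}(3) and~\ref{lem:howe} give
\[
\frac{\langle\xi(w_t),\pi_t^\vee(-X)x_t^\vee\rangle}{J(\bar\fb)J(\fy')}\approx\int_{\bar\fb}\Psi_A(Z)\,\hat\alpha_0(-Z)\,\psi(\sigma(Z,X))\,dZ .
\]
The right-hand side is a Schwartz function of $X\in\fn$. Since $\hat\alpha_0=1$ on $\fg^f$, Fourier inversion shows that its integral is $\Gamma$. This proves \eqref{eq:den}.

\subsection{The value at $z$}
Since $z^2=1$, formula \eqref{eq:M} reads $\cM W_t(zh)=\int_{\bar U}W_t(uh)\,du$. Suppose that $h$ is a product of a fixed number of elements $\exp X_t$ with $\|X\|\ll T^\delta$. Then the integrand vanishes unless $u=\exp X'_t$ with $\|X'\|\ll T^\delta$. So the integral is over a compact set, and \eqref{eq:profile} applies to it.

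By \eqref{eq:eps} and the substitution $Y'\mapsto-Y'$,
\[
A(\cM W_t,\Phi_t)(z)=\varepsilon J(\fy')\int_\fy\int_{\fy_+}\cM W_t(\exp Y_t\cdot z\exp Y'_t)\,\psi(-t\mu(Y))\,\Phi(Y')\,dY'\,dY .
\]
Apply Lemma~\ref{lem:conc} to the functional $W\mapsto\cM W(1)$, to the translate of $W_t$ by $z$, which is localized, and to $h=\exp((Y-Y')/t)$. For $\|Y\|\ge T^\delta$, Lemma~\ref{lem:d}(3) gives $Td(h)\gg\|Y\|^c$. So this range contributes a negligible amount. On the remaining range we use \eqref{eq:profile}, and obtain
\begin{equation}\label{eq:num}
\begin{gathered}
A(\cM W_t,\Phi_t)(z)=\varepsilon J(\bar\fu)J(\fy')\,(\Gamma'+o(1)),\\
\Gamma'=\int_\fy\Bigl(\int_{\bar\fu}\Psi'(X\circ zYz)\,dX\Bigr)dY .
\end{gathered}
\end{equation}
Here we have used that the inner integral is a Schwartz function of $Y$, which the next subsection also shows.

\subsection{Comparison of the two limits}
By \eqref{eq:den} and \eqref{eq:num}, it remains to prove $\Gamma'=\Gamma$.

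We use a standard fact about Schr\"odinger models \cite{LV,Pe}. For Lagrangians $\Lambda_i$ and $\Lambda_j$, integration over $\Lambda_j/(\Lambda_i\cap\Lambda_j)$ defines an operator $\cT_{ji}\colon\cS[\Lambda_i]\to\cS[\Lambda_j]$, which is a positive multiple of a unitary operator. If $\cT_{21}$, $\cT_{32}$ and $\cT_{31}$ are normalized to be unitary, then $\cT_{32}\cT_{21}$ and $\cT_{31}$ differ by a Weil index of the quadratic form
\[
\sigma(X_1,X_2)+\sigma(X_2,X_3)+\sigma(X_3,X_1)\qquad\text{on }\Lambda_1\oplus\Lambda_2\oplus\Lambda_3 .
\]
For our three Lagrangians this index is $1$. Indeed, they are stable under $a_t$, all weights of $a_t$ on $\fh$ are even, and $\sigma$ pairs weight $i$ with weight $2-i$. So the parts of weight $\le0$ and of weight $\ge2$ are complementary totally isotropic subspaces, and the form is hyperbolic modulo its radical.

Normalize the $L^2$-norms on $\cS[\Lambda_1]$ and $\cS[\Lambda_2]$ so that they correspond under $z$. By Lemma~\ref{lem:linear}(2), we may define $\cT_{31}$ by integration over $\fy$, and $\cT_{32}=z\cT_{31}z$ by integration over $z\fy z$. As $z$ acts unitarily on $\cS[\Lambda_3]$, these two operators have the same norm.

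Define $\cT_{21}$ by integration over $\bar\fu/\bar\fu^\ff$, with the measure transported from $\fg/\fg^f$ by $\bar u$. For $\Psi_1\in\cS[\Lambda_1]$, $Y\in\fu$ and $Z\in\bar\fb_M$ we have
\[
\cT_{21}\Psi_1(Y\circ Z)=\int_{\bar\fu/\bar\fu^\ff}\psi(\sigma(X,Y))\,\Psi_1(X\circ Z)\,dX .
\]
By the second identity in \eqref{eq:ubar}, this partial Fourier transform is unitary. Consequently $\cT_{32}\cT_{21}=\cT_{31}$.

Finally put $\Psi_1(X)=\int_{\fg^f}\Psi'(X+Z)\,dZ$. The components of $Z\in\fg^f$ in $\fu\oplus\fm\oplus\bar\fu$ commute with $\ff$, and $\Psi'$ is invariant under $\fu^\ff+\fm^\ff$. So the first identity in \eqref{eq:ubar} gives
\[
\Psi_1(X)=|2|^n\int_{\fg^f}\Psi'(X+\bar u(Z))\,dZ .
\]
Hence $\Psi_1$ is a function on $\fh/\fh^\ff$ and lies in $\cS[\Lambda_1]$. By our choice of measure on $\bar\fu$, we have $\cT_{21}\Psi_1(Y)=\int_{\bar\fu}\Psi'(X\circ Y)\,dX$. This function lies in $\cS[\Lambda_2]$, so it is Schwartz on $z\fy z$. Therefore
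\[
\Gamma'=\cT_{32}\cT_{21}\Psi_1(0)=\cT_{31}\Psi_1(0)=\Gamma ,
\]
and Theorem~\ref{thm:limit} is proved.\qed

\section{Proof of Theorem~\ref{thm:global} and Theorem~\ref{thm:local}}\label{s:proof}
\subsection{Global descent}
We return to the setting of the introduction, and realize $\pi^\vee$ on the complex conjugates of the forms in $\pi$. Let $S$ be a sufficiently large finite set of places, outside which all data are unramified. Put $K^S=\prod_{v\notin S}G(\mathcal O_v)$ and $\Delta^S=\prod_{j=1}^nL^S(j,\chi_E^j)$. We have
\[
L^S(s,\Pi\times\Pi^\vee)=L^S(s,\tau,\As^+)\,L^S(s,\Pi,\As^{(-1)^n}).
\]
At $s=1$ the first factor on the right has a pole of order $k$, and the second is holomorphic and non-zero. Put
\[
m^S=\lim_{s\to1/2}(s-\tfrac12)^k\frac{L^S(2s,\tau,\As^+)}{L^S(2s+1,\tau,\As^+)}\neq0,\qquad
C=\frac{2^{-k}\Delta^S}{L^S(1,\Pi,\As^{(-1)^n})} .
\]
Take pairs $(W_v,\Phi_v)$ which are admissible for $v\in S$ and are the normalized unramified data for $v\notin S$. Let $\mathcal E_s$ be the Siegel Eisenstein series on $H(\mA)$ whose section has Whittaker coefficient $\prod_vW_{v,s}$. Smooth sections are allowed by \cite{La}. For $g\in G(\mA)$ put
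\[
\Theta_s(g)=\int_{V(F)\backslash V(\mA)}\mathcal E_s(ug)\sum_{Y\in\fy_+(F)}\Omega(ug)\Phi(Y)\,du,\qquad
\Theta=\lim_{s\to1/2}(s-\tfrac12)^k\Theta_s .
\]
This is a Gelfand--Graev coefficient for odd $n$ and a Fourier--Jacobi coefficient for even $n$. We quote the following known properties.

\begin{proposition}\label{prop:descent}
\begin{enumerate}
\item The function $\Theta$ belongs to $\pi$.
\item For $g\in G(F_S)$ we have $W_{\psi_N}(\pi(g)\Theta)=m^S\prod_{v\in S}A(\cM W_v,\Phi_v)(g_v)$.
\item For $K^S$-invariant $\varphi^\vee\in\pi^\vee$, the integral of $\Theta_s\varphi^\vee$ over $G(F)\backslash G(\mA)$ equals
\[
\frac{L^S(s+\frac12,\Pi\times\Pi^\vee)}{\Delta^S\,L^S(2s+1,\tau,\As^+)}
\int_{N(F_S)\backslash G(F_S)}W_{\psi_N^{-1}}(\pi^\vee(g)\varphi^\vee)\prod_{v\in S}A(W_{v,s},\Phi_v)(g_v)\,dg .
\]
\end{enumerate}
\end{proposition}

Parts (2) and (3) are the unfolding identities and unramified computations of \cite[Chapters~9 and~10]{GRS}, in the form given in \cite[\S\S5 and~8]{LM16}. We have used $L$ as the rational base point of the open $VG$-orbit. The local integrals in (3) are entire by admissibility, so no local analytic theory is needed.

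As for (1), the descent is cuspidal, and its irreducible summands are $\psi_N$-generic with weak base change $\Pi$ \cite[Theorem~3.1]{GRS}. There is only one such cuspidal representation. For even $n$ this follows from \cite{Mo18} and \cite[Theorem~11.2]{GRS}. For all $n$ it follows from Mok's multiplicity formula \cite{Mok} and the uniqueness of the $\psi_N$-generic member of a local $L$-packet \cite{At,Ko,Vo}. The proof in \cite{Mo24} also depends on \cite{Mok}, through \cite{BPC}.

\subsection{Proof of Theorem~\ref{thm:global}}
Identify the $K^S$-fixed vectors of $\pi$ and $\pi^\vee$ with $\otimes_{v\in S}\pi_v$ and $\otimes_{v\in S}\pi_v^\vee$, paired by the Petersson product. By uniqueness of Whittaker functionals, there is a constant $C_\pi\ne0$ such that
\[
W_{\psi_N}(\varphi)\,W_{\psi_N^{-1}}(\varphi^\vee)=C_\pi\prod_{v\in S}I_v(\varphi_v,\varphi_v^\vee).
\]
Since $I_v^\natural=1$ on unramified data, \eqref{eq:LM} amounts to $C_\pi=C$ for all large $S$.

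Choose the local functionals so that $\otimes\lambda_v^\vee=W_{\psi_N^{-1}}$. Then $W_{\psi_N}=C_\pi\cdot\otimes\lambda_v$. Put $w_v=A(W_v,\Phi_v)$. Take the leading term of Proposition~\ref{prop:descent}(3) at $s=\frac12$. In view of part (1) and \eqref{eq:bessel}, it says that
\[
\Theta=\frac{m^S}{C}\bigotimes_{v\in S}\xi(w_v).
\]
The factor $2^k$ in $1/C$ appears because the Asai $L$-function is evaluated at $s+\frac12$ here and at $2s$ in $m^S$. Comparing with part (2), we find
\begin{equation}\label{eq:key}
\prod_{v\in S}A(\cM W_v,\Phi_v)(g_v)=\frac{C_\pi}{C}\prod_{v\in S}\lambda_v\bigl(\pi_v(g_v)\xi(w_v)\bigr).
\end{equation}
Take $g_v=z$ for all $v\in S$. Since $\prod_{v\in S}\omega_{\pi_v}(-1)=1$, the product on the right becomes $\prod_{v\in S}\cB_v(w_v)$. Now insert the families of Theorem~\ref{thm:limit} at all $v\in S$ and pass to the limit. This gives
\[
\frac{C_\pi}{C}=\prod_{v\in S}\Upsilon_v(-1)^r=1 .\qed
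\]

\subsection{Proof of Theorem~\ref{thm:local}}
We may assume $v\in S$. For $x^\vee\in\pi_v^\vee$ let $\mathcal Z(x^\vee,W,\Phi)$ be the value at $s=\frac12$ of the local integral $\int_{N\backslash G}\lambda_v^\vee(\pi_v^\vee(g)x^\vee)A(W_s,\Phi)(g)\,dg$. The constant of Lapid and Mao is defined by
\begin{equation}\label{eq:c}
\int_{N(F_v)}^{st}\mathcal Z(\pi_v^\vee(u)x^\vee,W,\Phi)\,\psi_N(u)\,du=c_{\pi_v}\,\lambda_v^\vee(x^\vee)\,A(\cM W,\Phi)(1).
\end{equation}
Here $\cM$ is normalized by \eqref{eq:M}. By Remark~\ref{rem:norm}, this agrees for even $n$ with the normalization in \cite{Mo24}.

For an admissible pair, put $w=A(W,\Phi)$. Then $\mathcal Z(x^\vee,W,\Phi)=\langle\xi(w),x^\vee\rangle$, and \eqref{eq:c} reads
\[
\cB(w)=c_{\pi_v}\,A(\cM W,\Phi)(1).
\]
By \eqref{eq:key}, with non-vanishing data fixed at the other places, $A(\cM W,\Phi)$ is a Whittaker function of $\pi_v$. Its value at $z$ is therefore $\omega_{\pi_v}(-1)$ times its value at $1$. Theorem~\ref{thm:limit} now gives
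\[
c_{\pi_v}=\omega_{\pi_v}(-1)\,\Upsilon_v(-1)^r .
\]
The Hecke characters $\omega_\Pi$ and $a\mapsto\omega_\pi(a/\bar a)$ agree at almost all places, hence everywhere. So $\omega_{\Pi_v}(\eta)=\omega_{\pi_v}(-1)$. For even $n$ we also have $\Upsilon_v(\eta)^n=\chi_{E,v}(\eta^2)^r=\Upsilon_v(-1)^r$, because $-\eta^2$ is a norm. For odd $n$ we have $\Upsilon=1$. In both cases $c_{\pi_v}=\omega_{\tau_v}(\eta)$.\qed

\end{document}
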